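\documentclass[final]{siamltex}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{conj}[theorem]{Conjecture}

\newcounter{Examplecount}
\newenvironment{example}{\stepcounter{Examplecount}\begin{trivlist}
\item[\hskip \labelsep {\bfseries Example \arabic{Examplecount}.}]}{\end{trivlist}}

\newcommand\Z{\mathbb{Z}}
\newcommand\B{{\mathcal B}}
\newcommand\G{{\mathcal G}}
\newcommand\wdt{\operatorname{width}}

\title{The width of the inverse of a reversible cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If a reversible one-dimensional cellular automaton on $q$ letters reads $n$ consecutive cells, then its inverse reads at most $q^{n-1}-1$ cells, by a theorem of Czeizler and Kari. This bound is attained when $n=2$. We study the opposite regime, where the alphabet is fixed and $n$ grows. For every $q\ge2$ we construct automata whose inverses need $q^{\,n-(2+o(1))\sqrt{n\log_q2}}$ cells, which shows that the exponential growth rate of the largest inverse is exactly $q$. For automorphisms of the one-sided shift on $q\ge3$ letters we prove a matching upper bound, including the constant in front of the square root. We also show that the inverse of such an automorphism reads only $O(n^2)$ cells on average.
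\end{abstract}

\begin{keywords}
reversible cellular automaton, inverse neighborhood, automorphism of the shift, definite automaton
\end{keywords}

\begin{AMS}
Primary 37B15; Secondary 37B10, 68Q80, 05A16
\end{AMS}

\section{Introduction and definitions}

A cellular automaton rewrites all the letters of a bi-infinite word at once, using a rule that looks at a bounded window around each letter. When this map is bijective, its inverse is again a cellular automaton~\cite{Hed}. The inverse, however, may need a much larger window than the original rule. In dimension two there is no computable bound on its size~\cite{Kari94}. In dimension one there is, and the problem is to find the true order of magnitude.

The best known upper bound is due to Czeizler and Kari~\cite{CK} (see also~\cite{Kari11}): a rule on $q$ letters with a window of $n$ cells has an inverse with a window of at most $q^{n-1}-1$ cells. Their bound is tight for $n=2$. This leaves open how close it is to the truth for larger windows, and in particular for a fixed alphabet. Exhaustive searches~\cite[p.~1017]{Wol} give inverses with $6$ cells for $(q,n)=(2,5)$ and for $(q,n)=(3,3)$, where the bound allows $15$ and $8$. We do not know of any earlier construction over a fixed alphabet that reaches the exponential rate of the upper bound.

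In this paper we show that this rate is correct for every alphabet. For automorphisms of the one-sided shift we also find the second term in the exponent, which has order $\sqrt n$. For general automata we prove this second term only as a lower bound, so a factor $q^{O(\sqrt n)}$ remains between our construction and the bound of~\cite{CK}.

The rest of this section contains the definitions and the statement of the main theorem. In Section~\ref{sec:lower} we construct automata with wide inverses. In Section~\ref{sec:upper} we prove that, among one-sided automata, the construction is essentially optimal. In Section~\ref{sec:average} we consider the number of cells that the inverse reads on a random input. Section~\ref{sec:conj} lists what remains open.

\subsection{Cellular automata and their width}

Let $\Sigma=\{0,1,\dots,q-1\}$, where $q\ge2$. Elements of $\Sigma^\Z$ are called {\em configurations}. For $x\in\Sigma^\Z$ and an interval $I$ of integers, $x_I$ denotes the restriction of $x$ to $I$. A {\em cellular automaton} is a map $F:\Sigma^\Z\to\Sigma^\Z$ of the form
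$$F(x)_i=f(x_{(i+a-n,\,i+a]})$$
for some $n\ge1$, $a\in\Z$ and $f:\Sigma^n\to\Sigma$. The smallest possible $n$ is the {\em width} of $F$. We say that $F$ is {\em reversible} if it is bijective, and we define
$$W_q(n)=\max\{\wdt(F^{-1})\,:\,F\mbox{ is reversible and }\wdt(F)\le n\}.$$

\begin{proposition}[\cite{CK}]\label{prop:CK}
For all $q,n\ge2$, we have $W_q(n)\le q^{n-1}-1$.
\end{proposition}

The next example is a simple variation on the two-cell examples that show the tightness of this bound. It contains the mechanism that we will use later.

\begin{example}
Take as letters the pairs $(t,\beta)$ with $1\le t\le R$ and $\beta\in\Z/2\Z$. Replace each letter $(t,\beta)$ with $(t,\beta+\beta')$ if its left neighbor is $(t-1,\beta')$, and leave it unchanged otherwise. This rule has width $2$ and preserves the first components. To recover a bit, one adds the output bits along the maximal run $\dots,t-2,t-1,t$ that ends at its position. Such a run has length at most $R$, so the rule is reversible, and its inverse has width $R$.
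\end{example}

\subsection{One-sided automata}

We call a reversible automaton $F$ {\em one-sided} if both $F(x)_i$ and $F^{-1}(x)_i$ depend only on $x_{(-\infty,i]}$. These are the automorphisms of the one-sided shift, acting on left-infinite words; see~\cite{BFK,BCO}. Let $W^+_q(n)$ be defined like $W_q(n)$, with the maximum restricted to one-sided $F$. In the terminology of~\cite{BCO}, this measures how large the synchronizing level of an inverse transducer can be in terms of the level of the transducer.

Hedlund~\cite{Hed} proved that the one-sided shift on two letters has only two automorphisms, so $W_2^+(n)=1$. For larger alphabets the situation is very different.

\begin{theorem}\label{th:main}
Fix $q\ge2$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item As $n\to\infty$,
$$W_q(n)\ge q^{\,n-2\sqrt{n\log_q2}-O(n^{1/3}\log^3n)}.$$
If $q\ge3$, the same lower bound holds for $W^+_q(n)$.
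\item For every $n\ge2$,
$$W^+_q(n)\le 9n^3\,q^{\,n-2\sqrt{(n-1)\log_q2}}.$$
\end{enumerate}
\end{theorem}

Together with Proposition~\ref{prop:CK}, this gives the following.

\begin{corollary}\label{cor:main}
For every $q\ge2$, we have $\lim_{n\to\infty}W_q(n)^{1/n}=q$. For every $q\ge3$,
$$W_q^+(n)=q^{\,n-(2+o(1))\sqrt{n\log_q2}}.$$
\end{corollary}

The square root comes from two competing costs. Suppose that we imitate Example~1 by placing a changeable bit every $\ell$ cells, and reading the label $t$ from the surrounding letters. The window has to contain the labels of two consecutive bits, which costs a factor $q^\ell$ in the number of available labels. The labels must not depend on the changeable bits, which costs a factor $2^{n/\ell}$. The product of these factors is smallest when $\ell=\sqrt{n\log_q2}$. The proof of part~(b) shows that every one-sided automaton pays both costs.

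\section{Automata with wide inverses}\label{sec:lower}

In this section we prove Theorem~\ref{th:main}(a). The alphabet is fixed, implicit constants may depend on $q$, and $n$ is assumed to be large. Let
$$\ell=\left\lceil\sqrt{n\log_q2}\,\right\rceil,\qquad m=\lceil n^{1/6}\rceil,\qquad s=\lceil n^{1/3}\log^3n\rceil,$$
$$h=\lceil\tfrac13\log_qn\rceil,\qquad H=\lceil\log_qn\rceil,$$
$$\Lambda=m\ell,\qquad \rho=\Lambda+H+3,\qquad L=n-\ell-s-h-3.$$
Here $\ell$ will be the approximate distance between changeable bits, and $L$ the length of a label. For large $n$ we have $2\le h<H$, $s+H+3\le\ell$, $\rho\le2\Lambda$ and $\rho+\ell+s\le L$.

We use the marker method of~\cite{Hed,BLR}, in which an automaton only makes changes that preserve certain recognizable patterns. Writing a marker next to every changeable bit would waste too many letters. Instead, we will choose the bits among patterns that occur anyway in a random word.

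\subsection{Slots, sites and contexts}

Define two words of length $h+3$ by
$$(u_0,u_1)=\begin{cases}(0^h101,\ 0^h111)&\mbox{if }q=2,\\ (0^{h+2}1,\ 0^{h+2}2)&\mbox{if }q\ge3.\end{cases}$$
They differ in one letter, which is $e$ places before the last one, where $e=1$ if $q=2$ and $e=0$ if $q\ge3$.

A position $i$ is a {\em slot} of $x$ if $x_{[i-h-2,i]}\in\{u_0,u_1\}$. We use the same name for the occurrence that ends at $i$. If this occurrence is $u_\beta$, we call $\beta_i(x)=\beta\in\Z/2\Z$ the {\em bit} of the slot. To {\em flip} a slot is to replace $u_\beta$ with $u_{1-\beta}$, and to {\em reset} it is to replace $u_\beta$ with $u_0$.

A slot $i$ is an {\em anchor} if $x_{[i-H-2,i-3]}=0^H$. A slot $i$ is a {\em site} if it is an anchor, or if there is a last anchor $j$ before $i$ and $i$ is the first slot in one of the intervals
$$(j+a\ell,\ j+(a+1)\ell\,],\qquad 1\le a\le m-1.$$
Whether $i$ is a site depends only on $x_{(i-\rho,i]}$.

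\begin{lemma}\label{lem:flip}
Distinct slots do not overlap. Flipping any set of slots does not change the positions of the slots, the anchors or the sites.
\end{lemma}

\begin{proof}
A nonempty proper suffix of $u_0$ or $u_1$ ends with a nonzero letter and starts with fewer zeros than $u_0$ does. A prefix that ends with a nonzero letter starts with the full run of zeros. Hence slots do not overlap.

It follows that every slot survives the flips. A new slot would contain a changed letter, and so it would overlap a surviving slot, which is impossible. A changed letter is nonzero before and after the flip if $q\ge3$, and it lies between two unchanged $1$s if $q=2$. Thus the occurrences of $0^H$ do not change, and neither do the anchors. The sites are determined by the slots and the anchors.
\end{proof}

Let $i$ be a site of $x$. Reset all the sites of $x$, and also all the slots at positions $\le i-L+\rho$. The restriction of the resulting configuration to $(i-L,i]$ is called the {\em context} of $i$, and denoted by $\gamma_i(x)$.

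\begin{lemma}\label{lem:context}
The context $\gamma_i(x)$ depends only on $x_{(i-L-h-3,\,i]}$. It does not change when any set of sites of $x$ is flipped.
\end{lemma}

\begin{proof}
Since $i$ is a slot, every slot that meets $(i-L,i]$ ends at some $i'\in(i-L,i]$, and so it is contained in $(i-L-h-3,i]$. If $i'\le i-L+\rho$, the slot is reset in any case. Otherwise, whether it is a site can be read from $x_{(i-L,i]}$. The second statement follows from Lemma~\ref{lem:flip}.
\end{proof}

\subsection{The automaton}

Let $c_1,\dots,c_R$ be distinct words of length $L$, to be chosen later. If $i$ is a site of $x$ and there is a site in $[i-\ell-s,i)$, denote the last such site by $i^-$. We say that $i$ is {\em active} if $i^-$ exists and
$$\gamma_{i^-}(x)=c_t\quad\mbox{and}\quad\gamma_i(x)=c_{t+1}\qquad\mbox{for some }1\le t<R.$$
Define $F(x)$ to be the configuration obtained from $x$ by flipping all the active sites $i$ such that $\beta_{i^-}(x)=1$.

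\begin{proposition}\label{prop:F}
The map $F$ is a reversible automaton of width at most $n$, and it is one-sided if $q\ge3$. Suppose that some configuration has consecutive sites $i_1<\dots<i_R$, with gaps at most $\ell+s$, whose contexts are $c_1,\dots,c_R$. Then $\wdt(F^{-1})\ge R$.
\end{proposition}

\begin{proof}
Recall that $L+\ell+s+h+3=n$ and $\rho\le L$. By Lemma~\ref{lem:context}, whether $F$ flips a slot at $i$ depends only on $x_{(i-n,i]}$. Such a flip changes only the letter at $i-e$. Therefore $F(x)_j$ depends only on $x_{(j+e-n,\,j+e]}$.

Call two configurations equivalent if they differ by flips of sites. By Lemmas~\ref{lem:flip} and~\ref{lem:context}, equivalent configurations have the same sites, the same contexts and the same active sites. On an equivalence class, $F$ acts on the bits of the sites by
$$\beta_i(F(x))=\begin{cases}\beta_i(x)+\beta_{i^-}(x)&\mbox{if $i$ is active},\\ \beta_i(x)&\mbox{otherwise}.\end{cases}$$
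Starting from a site $i$, form the sequence $i,i^-,(i^-)^-,\dots$, stopping at the first site that is not active. Each step lowers the subscript of the context by one, so the sequence has at most $R$ terms. Denote its set of terms by $J(i)$. For every $y$, the equation $F(x)=y$ has exactly one solution, namely the configuration equivalent to $y$ whose bits are
\begin{equation}\label{eq:inverse}
\beta_i(x)=\sum_{j\in J(i)}\beta_j(y).
\end{equation}
Thus $F$ is reversible. The right hand side of~(\ref{eq:inverse}) depends only on $y_{(-\infty,i]}$, so $F$ is one-sided when $e=0$.

Finally, let $y$ be a configuration as in the statement. The sites $i_2,\dots,i_R$ are active and $i_1$ is not, so $J(i_R)=\{i_1,\dots,i_R\}$. By~(\ref{eq:inverse}), flipping either $i_1$ or $i_R$ in $y$ changes the letter of $F^{-1}(y)$ at $i_R-e$. Hence $\wdt(F^{-1})\ge i_R-i_1+1\ge R$.
\end{proof}

It remains to find a configuration with a long run of sites having distinct contexts.

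\subsection{The graph of contexts}

Slots and anchors of a finite word are defined as above, counting only the occurrences that lie inside the word. A word of length $\Lambda$ is a {\em good block} if
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item it has an anchor at position $\Lambda$ and no other anchor,
\item it has a slot in $(a\ell,a\ell+s]$ for each $1\le a\le m-1$, and
\item it has at most $\Lambda q^{-h}$ slots.
\end{enumerate}
Let $\B$ be the set of good blocks. It is closed under flips.

\begin{lemma}\label{lem:blocks}
For large $n$, we have $|\B|\ge q^{\Lambda-H-3}$.
\end{lemma}

\begin{proof}
Choose uniformly at random one of the $2q^{\Lambda-H-3}$ words that end with $0^{H-h}u_0$ or $0^{H-h}u_1$. All the slots other than the last one lie within the first $\Lambda-H-3$ letters, which are independent and uniform.

Condition (i) fails with probability at most $2\Lambda q^{-H-3}=o(1)$. Each interval in (ii) contains $\lfloor s/(h+3)\rfloor$ disjoint intervals of length $h+3$, so (ii) fails with probability at most
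$$m\exp\left(-2q^{-h-3}\lfloor s/(h+3)\rfloor\right)=m\,\exp(-\Omega(\log^2n))=o(1).$$
The expected number of slots is at most $1+2\Lambda q^{-h-3}\le1+\Lambda q^{-h}/4$, and $\Lambda q^{-h}\to\infty$. By Markov's inequality, (iii) fails with probability at most $1/4+o(1)$. So at least half of these words are good.
\end{proof}

A {\em good configuration} is a bi-infinite concatenation of good blocks. Each block ends with a slot, whose last letter is nonzero, so no slot and no run of zeros crosses the boundary between two blocks. The anchors of a good configuration are therefore the last positions of its blocks. Each block contains exactly $m$ sites, and consecutive sites are at distance at most $\ell+s$.

Let $\G$ be the directed graph whose vertices are the contexts that occur in good configurations, with an edge $c\to c'$ whenever $c$ and $c'$ are the contexts of two consecutive sites of a good configuration.

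\begin{lemma}\label{lem:glue}
Every directed path in $\G$ is the sequence of contexts of some consecutive sites of a good configuration.
\end{lemma}

\begin{proof}
We extend the path one edge at a time. Suppose that the good configuration $x$ realizes a path that ends at the site $i$, with context $c$, and let $c\to c'$ be an edge. After a translation, there is a good configuration $x'$ with consecutive sites $i<i'$ whose contexts are $c$ and $c'$. Let $x''$ agree with $x$ on $(-\infty,i]$ and with $x'$ on $(i,\infty)$.

Since $L\ge\rho$, the last anchor $j\le i$ can be read from $c$, so it is the same for $x$ and $x'$. On $(j,i]$, both $x$ and $x'$ differ from the corresponding part of $c$ only by flips. Hence, on $(j,\infty)$, the configuration $x''$ is obtained from $x'$ by flips. It follows that $x''$ is good, and that its first site after $i$ is $i'$. Its sites up to $i$, and their contexts, are those of $x$.

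In both $x'$ and $x''$, the context of $i'$ is obtained from $c$ as follows. Append $x'_{(i,i']}$, reset the site $i'$ and the slots in $(i-L+\rho,\,i'-L+\rho]$, and delete the first $i'-i$ letters. Therefore $\gamma_{i'}(x'')=c'$.
\end{proof}

Now let $x$ be a random good configuration, with independent blocks chosen uniformly from $\B$ and ending at the multiples of $\Lambda$. Number its sites increasingly as $(i_k)_{k\in\Z}$, with $i_0=0$.

\begin{lemma}\label{lem:prob}
There is a number
$$p\le q^{-n+2\sqrt{n\log_q2}+O(n^{1/3}\log^3n)}$$
such that $\Pr(\gamma_{i_k}(x)=c)\le p$ for all $k$ and all $c$.
\end{lemma}

\begin{proof}
The site $i_k$ has at most $s$ possible positions. Fix one of them, say $i$. The interval $(i-L,i]$ meets $r\le L/\Lambda+2$ blocks. By Lemma~\ref{lem:blocks}, the probability that a random good block has $d$ prescribed letters at prescribed positions is at most $q^{\Lambda-d}/|\B|\le q^{H+3-d}$. Thus
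$$\Pr(x_{(i-L,i]}=c)\le q^{(H+3)r-L}.$$

Consider the map from $\B^r$ to itself that resets, in these $r$ blocks, all the sites and all the slots at positions $\le i-L+\rho$. There are $mr$ sites. Since $\rho\le2\Lambda$, the other slots that are reset lie in the first three blocks. The set of these positions can be read from the image, so the map is at most $2^{mr+3\Lambda q^{-h}}$-to-one. When $i$ is a site, its context is the restriction of the image to $(i-L,i]$. We can therefore take
$$p=s\,2^{mr+3\Lambda q^{-h}}q^{(H+3)r-L}.$$
Here $mr\le n/\ell+2m$, both $r$ and $\Lambda q^{-h}$ are $O(n^{1/3})$, and $L=n-\ell-O(n^{1/3}\log^3n)$. Finally, $\ell+(n/\ell)\log_q2\le2\sqrt{n\log_q2}+1$.
\end{proof}

To find a long path in $\G$ we use a weighted version of the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

\begin{lemma}\label{lem:dfs}
Let $X_0,X_1,\dots,X_K$ be a random directed walk in a finite graph, where $K\ge1$ and every $X_k$ has the same distribution $\mu$. Suppose that there is a random index $\kappa\le K$ such that $X_0$ and $X_\kappa$ are independent, each with distribution $\mu$. Then the graph has a directed path $P$, without repeated vertices, such that $\mu(P)\ge1/(9K)$.
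\end{lemma}

\begin{proof}
Suppose not. Then, in particular, each vertex has measure less than $1/9$. Run a depth-first search through the whole graph. At each moment the vertices are split into the finished set $S$, the stack $P$, and the unvisited set $U$. The stack is a directed path, and there is no edge from $S$ to $U$.

Stop the search when $\mu(S)\ge1/3$ for the first time. Then $\mu(S)<4/9$ and $\mu(P)<1/9$, so $\mu(U)>1/3$. With probability at least $1/9$ we have $X_0\in S$ and $X_\kappa\in U$. In that case one of $X_1,\dots,X_K$ lies in $P$. Hence $1/9\le K\mu(P)<1/9$, a contradiction.
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}(a). Choose $a\in\{0,\dots,m-1\}$ and $\kappa\in\{n+1,\dots,n+m\}$ uniformly, independently of each other and of $x$. Let $K=n+m$ and
$$X_k=\gamma_{i_{a+k}}(x),\qquad 0\le k\le K.$$
This is a walk in $\G$. The distribution of $\gamma_{i_k}(x)$ depends only on $k$ modulo $m$, so all the $X_k$ have the same distribution $\mu$.

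Given $a$ and $\kappa$, the contexts $X_0$ and $X_\kappa$ depend on disjoint sets of blocks, because $\kappa/m-1>L/\Lambda+2$. Moreover, $a$ and $a+\kappa$ are independent and uniform modulo $m$. Thus $X_0$ and $X_\kappa$ are independent, each with distribution $\mu$.

By Lemmas~\ref{lem:prob} and~\ref{lem:dfs}, the graph $\G$ has a directed path through distinct vertices $c_1,\dots,c_R$ with
$$R\ge\frac1{9Kp}\ge q^{\,n-2\sqrt{n\log_q2}-O(n^{1/3}\log^3n)}.$$
Lemma~\ref{lem:glue} and Proposition~\ref{prop:F} now give the result.

\section{The upper bound for one-sided automata}\label{sec:upper}

In this section we prove Theorem~\ref{th:main}(b). Let $F$ be one-sided, of width at most $n$, and let $N=n-1\ge1$. Since $F^{-1}(y)_i$ depends only on $y_{(-\infty,i]}$, changing $x_i$ alone always changes $F(x)_i$. We can therefore write
$$F(x)_i=f(x_{[i-N,i]}),$$
where $b\mapsto f(vb)$ is a permutation of $\Sigma$ for every $v\in\Sigma^N$.

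\subsection{The decoding automaton}

The words in $\Sigma^N$ will be called {\em states}. Given a state $v$ and a letter $c$, let $b$ be the letter with $f(vb)=c$, and let $v\cdot c$ be the state obtained from $vb$ by deleting its first letter. Extend this action to words, letter by letter. If $y=F(x)$, then
$$x_{(i-N,i]}\cdot y_{(i,j]}=x_{(j-N,j]}\qquad\mbox{for all }i\le j.$$

For $t\ge0$, write $u\equiv_tv$ if $u\cdot w=v\cdot w$ for all $w\in\Sigma^t$. These are the classical equivalence relations from the theory of definite automata~\cite{PRS}. The relation $\equiv_0$ is equality, and $\equiv_t$ becomes coarser as $t$ grows. For $t\ge1$, we have $u\equiv_tv$ if and only if $u\cdot c\equiv_{t-1}v\cdot c$ for all letters $c$.

Because $F^{-1}$ is one-sided and has finite width, all the states are equivalent under $\equiv_t$ when $t$ is large. Let $T$ be the smallest such $t$. The word $y_{(i-T,i]}$ determines $x_{(i-N,i]}$, so
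$$\wdt(F^{-1})\le T.$$
Choose two states that are not equivalent under $\equiv_{T-1}$, and apply suitable letters to them. We obtain pairs $(v_t,v'_t)$, for $t=T,T-1,\dots,1$, such that
$$v_t\equiv_tv'_t,\qquad v_t\not\equiv_{t-1}v'_t,$$
and such that each pair is the image of the previous one under a single letter. Let $C_t$ and $C'_t$ be the classes of $v_t$ and $v'_t$ under $\equiv_{t-1}$. They are disjoint.

For $0\le g\le N$, let $\pi_g:\Sigma^N\to\Sigma^{N-g}$ be the map that deletes the first $g$ letters. Let $\approx_{t,g}$ be the smallest equivalence relation on $\Sigma^{N-g}$ such that $u\equiv_tv$ implies $\pi_g(u)\approx_{t,g}\pi_g(v)$. For $1\le t\le T$, define $g(t)$ to be the smallest $g$ such that
\begin{equation}\label{eq:g}
\pi_g(v_t)\approx_{t-1,g}\pi_g(v'_t).
\end{equation}
This condition fails for $g=0$ and holds for $g=N$, so $1\le g(t)\le N$. Deleting one more letter shows that~(\ref{eq:g}) holds for every $g$ with $g(t)\le g\le N$. The number $g(t)$ plays the role that $\ell$ had in Section~\ref{sec:lower}.

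\begin{lemma}\label{lem:lift}
Let $t\ge g$, and suppose that $z\approx_{t,g}z'$. For every state $u$ with prefix $z$, there is a state $u'$ with prefix $z'$ such that $u\equiv_{t-g}u'$.
\end{lemma}

\begin{proof}
By transitivity, it is enough to consider the case $z=\pi_g(v)$ and $z'=\pi_g(v')$, with $v\equiv_tv'$. As $w$ runs through $\Sigma^g$, the state $v\cdot w$ runs through all the states with prefix $z$. Choose $w$ such that $u=v\cdot w$, and take $u'=v'\cdot w$.
\end{proof}

The next lemma is the main step. It shows that small values of $g(t)$ force the classes to grow.

\begin{lemma}\label{lem:double}
Let $g(t)\le g\le N$, with $g<t$, and let $0\le j\le N-g$. Suppose that the states in $C_t\cup C'_t$ have at least $M$ different suffixes of length $j$. Then each of $C_{t-g}$ and $C'_{t-g}$ has at least $M$ different suffixes of length $j+g$, and their union has at least $2M$.
\end{lemma}

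\begin{proof}
By~(\ref{eq:g}), the set $\pi_g(C_t\cup C'_t)$ is contained in one class of $\approx_{t-1,g}$. The states $v_{t-g}$ and $v'_{t-g}$ have prefixes $\pi_g(v_t)$ and $\pi_g(v'_t)$, which belong to this set. By Lemma~\ref{lem:lift}, for every $z\in\pi_g(C_t\cup C'_t)$ there are words $b,b'\in\Sigma^g$ such that
$$zb\in C_{t-g}\qquad\mbox{and}\qquad zb'\in C'_{t-g}.$$
These two classes are disjoint, so $b\ne b'$. Now let $z$ run through $M$ words with different suffixes of length $j$.
\end{proof}

\subsection{Counting peaks}

We say that $t$ is a {\em peak} if $t+N\le T$ and $g(t)\ge g(t')$ for all $t<t'\le t+N$.

\begin{lemma}\label{lem:manypeaks}
The number of peaks is at least $T/N^2-1$.
\end{lemma}

\begin{proof}
Start at any $t\ge1$ with $t+N^2\le T$. As long as the current index is not a peak, we can increase it by at most $N$ so that the value of $g$ goes up. This can happen at most $N-1$ times, so there is a peak in $[t,t+N^2)$. Taking $t=1,\,1+N^2,\,1+2N^2,\dots$ gives at least $\lfloor(T-1)/N^2\rfloor\ge T/N^2-1$ peaks.
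\end{proof}

\begin{lemma}\label{lem:fewpeaks}
For $1\le g\le N$, the number of peaks $t$ with $g(t)=g$ is at most $8\,q^{n-g}\,2^{-N/g}$.
\end{lemma}

\begin{proof}
Let $M=2^{N/g-3}$, and let $t$ be a peak with $g(t)=g$. We claim that each of $\pi_{g-1}(C_t)$ and $\pi_{g-1}(C'_t)$ has at least $M$ elements.

Let $k=\lfloor N/g\rfloor-1$. If $k=0$, then $M<1$ and there is nothing to prove. Otherwise, since $t$ is a peak, we can apply Lemma~\ref{lem:double} successively at the indices $t+kg,\,t+(k-1)g,\dots,t+g$, starting with the empty suffix. We find that each of $C_t$ and $C'_t$ has at least $2^{k-1}\ge M$ different suffixes of length $kg$. Since $kg\le N-g$, the claim follows.

By the minimality of $g(t)$, the sets $\pi_{g-1}(C_t)$ and $\pi_{g-1}(C'_t)$ lie in two different classes of $\approx_{t-1,g-1}$. They lie in the same class of $\approx_{t,g-1}$. Thus two classes of size at least $M$ are merged at step $t$.

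Consider the sum of $\min(1,|D|/M)$ over the classes $D$ of $\approx_{t,g-1}$, as a function of $t\ge0$. It is nonnegative, and it is at most $q^{N-g+1}/M=q^{n-g}/M$. Merging classes never increases it, and merging two classes of size at least $M$ decreases it by $1$. So there are at most $q^{n-g}/M$ peaks with $g(t)=g$.
\end{proof}

For every $g\ge1$ we have $g+(N/g)\log_q2\ge2\sqrt{N\log_q2}$. Combining the last two lemmas,
$$T\le N^2\left(1+8N\,q^{\,n-2\sqrt{N\log_q2}}\right)\le9n^3\,q^{\,n-2\sqrt{N\log_q2}},$$
where the last step uses that $n\ge2\sqrt N\ge2\sqrt{N\log_q2}$. This proves Theorem~\ref{th:main}(b).

\section{The number of cells read on a random input}\label{sec:average}

The inputs on which a one-sided inverse reads exponentially many cells are necessarily very rare. Given a one-sided $F$ and $y\in\Sigma^\Z$, let $\tau(y)$ be the smallest $t$ such that the word $y_{(-t,0]}$ determines $F^{-1}(y)_0$.

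\begin{theorem}\label{th:average}
Let $F$ be one-sided, of width at most $n$, where $n\ge2$. If the letters of $y$ are independent and uniform, then the expected value of $\tau(y)$ is at most $16n^2\log_2q$.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:upper}. Let $\Phi(t)$ be the average, over all states $v$, of the binary logarithm of the size of the class of $v$ under $\equiv_t$. This is a nondecreasing function with values in $[0,N\log_2q]$. Define the {\em depth} of a pair $(u,v)$ to be the smallest $t$ such that $u\equiv_tv$. Applying a letter decreases the depth, unless it is already $0$.

Suppose that $(u,v)$ has depth $t\ge1$, and let $t'\le t$ be the smallest index with $\Phi(t')\ge\Phi(t)-1/4$. Call a state {\em minor} if its class under $\equiv_{t'}$ contains at most half of its class under $\equiv_t$. By the choice of $t'$, at most a quarter of the states are minor.

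If $w\in\Sigma^N$ is uniform, then each of $u\cdot w$ and $v\cdot w$ is a uniform state, and $u\cdot w\equiv_tv\cdot w$. With probability at least $1/2$ neither of them is minor, and then $u\cdot w\equiv_{t'}v\cdot w$. After one more letter, the depth is either $0$ or less than $t'$.

Divide the input into rounds of $n$ letters. Call a round {\em successful} if at its end the two states are equal, or if the value of $\Phi$ at their depth has dropped by more than $1/4$ during the round. We have shown that each round is successful with probability at least $1/2$, whatever happened before. If $S$ is the number of successes in $k$ rounds, it follows that the expected value of $2^{-S}$ is at most $(3/4)^k$.

If the two states are still different after $k$ rounds, then $S\le4n\log_2q$. By Markov's inequality, this has probability at most $q^{4n}(3/4)^k$. Fixing $u$ and adding over all $v$, we get
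$$\Pr(\tau>nk)\le q^{5n}(3/4)^k.$$
Since $(3/4)^{13}<2^{-5}$, the right hand side is at most $1$ for $k_0=\lceil13n\log_2q\rceil$. Hence the expected value of $\tau$ is at most $n(k_0+4)\le16n^2\log_2q$.
\end{proof}

\section{Conjectures and further work}\label{sec:conj}

\subsection{Two-sided automata}

For general reversible automata, our results and Proposition~\ref{prop:CK} give
$$q^{\,n-(2+o(1))\sqrt{n\log_q2}}\le W_q(n)\le q^{n-1}-1.$$
The argument in Section~\ref{sec:upper} does not apply to them, because a state and an output letter need not determine the next state. We expect that the lower bound is the correct one, also for the binary alphabet.

\begin{conj}
For every $q\ge2$, we have $W_q(n)=q^{\,n-(2+o(1))\sqrt{n\log_q2}}$.
\end{conj}

Theorem~\ref{th:average} has the same limitation. We do not know whether the inverse of every reversible automaton of width $n$ reads a polynomial number of cells on average.

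\subsection{The error term}

The upper bound in Theorem~\ref{th:main}(b) is within a polynomial factor of $q^{\,n-2\sqrt{n\log_q2}}$. The lower bound loses a factor $q^{O(n^{1/3}\log^3n)}$, which is the price that our construction pays for recognizing its sites from a window of $n$ letters. It would be interesting to decide whether a superpolynomial loss of this kind is unavoidable.

\end{document}
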